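\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\ulambda}{{\boldsymbol{\lambda}}}
\newcommand{\uemptyset}{{\boldsymbol{\emptyset}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\ft}{\mathfrak{t}}

\newtheorem{Th}{Theorem}[subsection]
\newtheorem{lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{exa}[Th]{Example}
\newtheorem{abs}[Th]{}

\begin{document}

\title{Staggered multipartitions and chains of flags}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jacon proved that the Uglov multipartitions, which include the Kleshchev
multipartitions, are exactly the staggered multipartitions. We give a short
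elementary proof for every $e\geq 2$, every level and every multicharge. It uses
neither FLOTW multipartitions nor crystal isomorphisms. We show instead that both
classes consist of the multipartitions which lift to a bounded chain of flags of
partitions.
\end{abstract}

\section{Introduction}

Ariki's theorem \cite{A} ties the modular representations of Ariki--Koike algebras to
canonical bases in affine type $A$. One of its outcomes is that the simple modules are
labelled by the vertices of a crystal graph \cite{A2,AM,GJ}. Given an integer $e\geq 2$
and a multicharge ${\bf s}\in\Z^l$, these vertices are the \emph{Uglov $l$-partitions}:
those which can be emptied by removing good nodes one at a time. When the entries of
${\bf s}$ are far apart, one obtains the Kleshchev $l$-partitions.

Other descriptions are known in several cases. Foda, Leclerc, Okado, Thibon and Welsh
\cite{FLOTW} treated the multicharges in a fundamental domain, whose Uglov
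$l$-partitions are called FLOTW $l$-partitions. Kleshchev $l$-partitions were described
by Ariki, Kreiman and Tsuchioka \cite{AKT} for $l=2$, and recently by Allen et al.\
\cite{Al} for $e=2$. For arbitrary $e$, $l$ and ${\bf s}$, Jacon \cite[Th.~5.1.1]{J}
proved that the Uglov $l$-partitions are the \emph{staggered} ones. These can be emptied
by repeatedly choosing a residue and deleting all the removable nodes of that residue
which come after the last addable one. He deduced the generalized Dipper--James--Murphy
conjecture and a higher level LLT algorithm, and Kerschl \cite{K} built on the theorem to
study the simple modules of cyclotomic quiver Hecke algebras.

The proof in \cite[\S\S 6--9]{J}, which is the only one we know of, begins with a close
study of FLOTW $l$-partitions. It then carries the result to other multicharges along the
crystal isomorphisms of \cite{JL}, following sixteen configurations of pairs of nodes. The
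purpose of this paper is to replace all of this by a direct argument for a fixed
${\bf s}$. We introduce a third property of an $l$-partition, the existence of a
\emph{chain} (Definition \ref{chain}), and show that it is equivalent to each of the other
two. One lemma on modifying chains (Lemma \ref{move}) gives all the implications. The
proof relies on no outside result.

The idea comes from standard monomial theory. Our chains are modelled on the defining
chains of Lakshmibai, Musili and Seshadri \cite{LMS}, by which Littelmann \cite{Li}
described the highest weight component of a tensor product of crystals (see also
\cite{GG,JL2}). Lemma \ref{move} is a form of the lifting property of the Bruhat order
\cite{D}. Littelmann's theory has been applied to Kleshchev multipartitions before: in
level two \cite{AJ,AKT}, and by Hu \cite{Hu} for multi-cores and for $e=\infty$. We also
repeat the components of a multipartition periodically, as is usual for cylindric
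multipartitions \cite{FLOTW,T}. What appears to be new is to take a doubly infinite
defining chain of type $A_\infty$ for this periodic sequence, and to observe that a
boundedness condition on it singles out the Uglov $l$-partitions.

Sections 2 and 3 contain the definitions, and Section 4 states the theorem. Chains are
introduced in Section 5 and the theorem is proved in Section 6. Section 7 records two
by-products of the proof.

\section{Extended Young diagrams}

We set up the notation, mostly following \cite{J}. Throughout, we fix $e\in\Z_{>1}$,
$l\in\Z_{>0}$ and ${\bf s}=(s_1,\ldots,s_l)\in\Z^l$. A class $\fj\in\Z/e\Z$ is regarded
as a subset of $\Z$.

\subsection{Partitions and multipartitions}

\begin{abs}
A partition $\mu=(\mu_1\geq\mu_2\geq\cdots)$ is padded with zeros and identified with its
Young diagram. Likewise, an $l$-partition $\ulambda=(\lambda^1,\ldots,\lambda^l)$ is
identified with the set of its \emph{nodes} $(a,b,c)$, where $1\leq c\leq l$, $a\geq 1$
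and $1\leq b\leq\lambda^c_a$. Its \emph{rank} is the number of nodes. A node is
\emph{removable} (resp.\ \emph{addable}) if removing it (resp.\ adding it) gives another
$l$-partition. The \emph{content} of $(a,b,c)$ is $b-a+s_c$, and its \emph{residue} is the
class of the content modulo $e$. A node of residue $\fj$ is a \emph{$\fj$-node}.
\end{abs}

\begin{abs}\label{beta}
For a partition $\mu$ and $t\in\Z$, put $\beta_t(\mu)=\{\mu_a-a+t\mid a\geq 1\}$, and give
$(a,b)$ the content $b-a+t$. Comparing consecutive rows, we get the usual abacus rule:
\begin{align*}
\mu\text{ has an addable node of content }j
 &\iff \beta_t(\mu)\cap\{j-1,j\}=\{j-1\},\\
\mu\text{ has a removable node of content }j
 &\iff \beta_t(\mu)\cap\{j-1,j\}=\{j\}.
\end{align*}
Adding or removing this node exchanges $j-1$ and $j$. Since $e\geq 2$, the pairs
$\{j-1,j\}$ with $j\in\fj$ are disjoint. So adding or removing a $\fj$-node neither
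creates nor destroys any other addable or removable $\fj$-node.
\end{abs}

\subsection{Order on diagonals}

\begin{abs}
A \emph{$\fj$-diagonal} is a pair $(m,c)$ with $m\in\fj$ and $1\leq c\leq l$. A triple
$(a,b,c)$ \emph{lies on} it if $b-a+s_c=m$. The $\fj$-diagonals are totally ordered by
$$(m,c)<(m',c')\iff m<m',\ \text{ or }\ m=m'\text{ and }c>c'.$$
This ordered set is isomorphic to $\Z$. A diagonal has \emph{nature $A$} (resp.\
\emph{nature $R$}) for $\ulambda$ if an addable (resp.\ removable) node of $\ulambda$ lies
on it. Reading these natures in increasing order, and skipping the other
$\fj$-diagonals, gives a finite word $w_\fj(\ulambda)$ in $A$ and $R$. We identify its
letters with the corresponding nodes or diagonals.
\end{abs}

\begin{abs}\label{boundary}
Enlarge $\ulambda$ to a set $Y$ by adjoining all $(a,b,c)$ with $a,b\geq 0$, $ab=0$ and
$1\leq c\leq l$. An element $(a,b,c)$ of $Y$ is in the \emph{vertical boundary} if
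$(a,b+1,c)\notin Y$, and in the \emph{horizontal boundary} if $(a+1,b,c)\notin Y$. The
\emph{boundary} is the union of the two. Its elements with $ab=0$ are the \emph{virtual
nodes}. Together with the nodes of $\ulambda$, they form the \emph{extended Young diagram}
of \cite{J}.

Let $\mathcal{E}_\fj(\ulambda)$ be the set of addable nodes and boundary elements of
residue $\fj$. Each $\fj$-diagonal carries exactly one of them. Indeed, if $(a,b,c)$ is
the last element of $Y$ on the diagonal, the only candidates are $(a,b,c)$ and
$(a+1,b+1,c)$, and the second is addable exactly when the first is not in the boundary. We
order $\mathcal{E}_\fj(\ulambda)$ as the diagonals are ordered.
\end{abs}

\section{Staggered multipartitions and Uglov multipartitions}

We recall the two classes to be compared, and express both in terms of the words
$w_\fj(\ulambda)$.

\subsection{Staggered multipartitions}

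\begin{Def}[{\cite[\S 3.1]{J}}]
A \emph{staggered sequence} of $\fj$-nodes of $\ulambda$ is an infinite sequence
$\gamma_1<\gamma_2<\cdots$ of consecutive elements of $\mathcal{E}_\fj(\ulambda)$, all in
the boundary and at least one of them removable, such that
\begin{itemize}
\item[(a)] the predecessor of $\gamma_1$ is addable, or
\item[(b)] each boundary element of $\mathcal{E}_\fj(\ulambda)$ smaller than $\gamma_1$ is
a virtual node of the vertical boundary.
\end{itemize}
The $l$-partition $\ulambda$ is \emph{staggered} if $\ulambda=\uemptyset$, or if deleting
the removable nodes of one of its staggered sequences leaves a staggered $l$-partition.
\end{Def}

\begin{lemma}\label{stag}
There is a staggered sequence of $\fj$-nodes of $\ulambda$ if and only if
$w_\fj(\ulambda)$ ends with $R$. In this case, write $w_\fj(\ulambda)=uR^r$, where $u$
does not end with $R$. The removable nodes of any such sequence are the last $r$ letters.
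\end{lemma}

\begin{proof}
A staggered sequence contains every element $\geq\gamma_1$ and no addable node, so it
accounts for a nonempty suffix of $w_\fj(\ulambda)$ made of letters $R$. The rest of the
word ends with $A$ in case (a), and contains no $R$ in case (b). Conversely, assume that
the word ends with $R$. Take for $\gamma_1$ the successor of the greatest addable
$\fj$-node or, if there is no addable $\fj$-node, any element of small enough content.
\end{proof}

\subsection{Uglov multipartitions}

\begin{Def}
Delete factors $RA$ from $w_\fj(\ulambda)$ until a word $A^xR^y$ is left. If $y>0$, the
leftmost surviving $R$ is the \emph{good} $\fj$-node of $\ulambda$. We call $\ulambda$ an
\emph{Uglov $l$-partition} if $\ulambda=\uemptyset$, or if deleting one of its good nodes
leaves an Uglov $l$-partition.
\end{Def}

\begin{lemma}\label{good}
In $w_\fj(\ulambda)$, a good node is neither immediately followed by an $A$ nor
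immediately preceded by an $R$. If $w_\fj(\ulambda)$ ends with $R$, then $\ulambda$ has a
good $\fj$-node.
\end{lemma}

\begin{proof}
An $R$ immediately followed by an $A$ does not survive. An $R$ which is the last letter,
or is immediately followed by a surviving $R$, does survive.
\end{proof}

\begin{exa}
Let $l=1$, $e=2$, ${\bf s}=(0)$ and $\lambda=(6,4,2,1)$, so that $w_1(\lambda)=RRAR$.
Deleting the good $1$-node gives $(6,4,2)$. The staggered sequence gives instead
$(5,4,2,1)$, whose word $RRAA$ cancels completely. A staggered step may therefore leave
the $\fj$-string of the crystal on which it starts.
\end{exa}

\section{The main result}

\subsection{The theorem}

\begin{Th}[{Jacon \cite[Th.~5.1.1]{J}}]\label{main}
For all $e\in\Z_{>1}$, $l\in\Z_{>0}$ and ${\bf s}\in\Z^l$, the Uglov $l$-partitions and
the staggered $l$-partitions coincide.
\end{Th}

\subsection{Strategy of the proof}

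The two recursive definitions use special cases of one operation.

\begin{Def}\label{adm}
Let $w_\fj(\ulambda)=uR^rv$ with $r\geq 1$, where $u$ does not end with $R$ and $v$ does
not begin with $A$ (either may be empty). Deleting from $\ulambda$ the nodes of the factor
$R^r$ is an \emph{admissible removal}.
\end{Def}

By Lemmas \ref{stag} and \ref{good}, deleting the removable nodes of a staggered sequence
is admissible, and so is deleting a good node. Hence it is enough to find a property of
$l$-partitions such that:
\begin{itemize}
\item it holds for $\uemptyset$;
\item it holds before an admissible removal if and only if it holds after it;
\item if it holds for $\ulambda\neq\uemptyset$, then some word $w_\fj(\ulambda)$ ends with
$R$.
\end{itemize}
The existence of a chain will be such a property.

\section{Flags and chains}

In this section we define chains and show how to modify them.

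\subsection{Flags}

\begin{Def}
A \emph{flag} is a family $F=(F_t)_{t\in\Z}$ of partitions such that
$\beta_t(F_t)\subseteq\beta_{t+1}(F_{t+1})$ for all $t$.
\end{Def}

For instance, the family of empty partitions is a flag, as
$\beta_t(\emptyset)=\Z_{<t}$. We identify $F$ with the set of \emph{boxes} $[a,b,t]$ such
that $(a,b)\in F_t$. A box $[a,b,t]$ has \emph{content} $b-a+t$. It is addable or
removable for $F$ when $(a,b)$ is so for $F_t$.

\begin{lemma}\label{flag}
Let $F$ be a flag.
\begin{enumerate}
\item $F$ does not have an addable box and a removable box of the same content.
\item Let $\fj\in\Z/e\Z$ and $J\subseteq\fj$. Adding to $F$ all its addable boxes with
content in $J$ gives a flag $F+J$. Removing all its removable boxes with content in $J$
gives a flag $F-J$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use \S\ref{beta}. For fixed $j$, the sets $\beta_t(F_t)\cap\{j-1,j\}$ are nested, so
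$\{j-1\}$ and $\{j\}$ do not both occur among them. This is (1). These sets remain nested
if $\{j-1\}$ is replaced everywhere by $\{j\}$, or $\{j\}$ by $\{j-1\}$. As the pairs
$\{j-1,j\}$ with $j\in J$ are disjoint, (2) follows.
\end{proof}

\subsection{Chains}

\begin{Def}\label{chain}
A \emph{chain} for $\ulambda$ is a sequence of flags
$\cdots\subseteq F^{-1}\subseteq F^0\subseteq F^1\subseteq\cdots$ such that:
\begin{itemize}
\item[(C1)] $F^{kl-c}_{s_c-ke}=\lambda^c$ for all $k\in\Z$ and $1\leq c\leq l$;
\item[(C2)] there is $N\geq 1$ such that $a+b\leq N$ for every box $[a,b,t]$ of every
$F^p$.
\end{itemize}
\end{Def}

\begin{exa}\label{exchain}
The constant sequence of empty flags is a chain for $\uemptyset$. Now let $l=1$, $e=2$ and
${\bf s}=(0)$, so that (C1) prescribes $F^p_{-2p-2}$. We get a chain for the partition
$(1)$ by putting $F^p_t=(1)$ for even $t\geq-2p-2$, and $F^p_t=\emptyset$ otherwise. The
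partition $(1,1)$ is not Uglov. Yet if $F^p_t$ is the column with $\max(0,t+2p+4)$ nodes,
then every requirement on a chain for $(1,1)$ holds except (C2). So (C2) cannot be
dropped.
\end{exa}

\begin{abs}\label{dict}
Each $p\in\Z$ is uniquely of the form $kl-c$ with $k\in\Z$ and $1\leq c\leq l$. For
$j\in\fj$, put
$$d_j(p)=(j+ke,c).$$
For each $j\in\fj$, the map $d_j$ is an increasing bijection from $\Z$ onto the set of
$\fj$-diagonals.

Let $(F^p)$ be a chain for $\ulambda$ and let $p=kl-c$. The box $[a,b,s_c-ke]$ has content
$j$ exactly when the node $(a,b,c)$ lies on $d_j(p)$. By (C1), this box is addable (resp.\
removable) for $F^p$ exactly when this node is addable (resp.\ removable) for $\ulambda$.
Lemma \ref{flag}(1) thus gives:
\begin{equation}\tag{$*$}\label{star}
\begin{aligned}
&\text{if $F^p$ has an addable box of content $j$, then $d_j(p)$ is not of nature $R$;}\\
&\text{if $F^p$ has a removable box of content $j$, then $d_j(p)$ is not of nature $A$.}
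\end{aligned}
\end{equation}
\end{abs}

\begin{lemma}\label{move}
Let $(F^p)$ be a chain for $\ulambda$, let $I$ be a set of $\fj$-diagonals, and put
$J_p=\{j\in\fj\mid d_j(p)\in I\}$.
\begin{enumerate}
\item Assume that the successor of each element of $I$ is in $I$ or has nature $R$ for
$\ulambda$. Then $(F^p+J_p)$ is a chain for the $l$-partition obtained by adding to
$\ulambda$ its addable nodes lying on $I$.
\item Assume that the predecessor of each element of $I$ is in $I$ or has nature $A$ for
$\ulambda$. Then $(F^p-J_p)$ is a chain for the $l$-partition obtained by deleting from
$\ulambda$ its removable nodes lying on $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases we obtain flags by Lemma \ref{flag}(2). Condition (C1) holds by
\S\ref{dict}, and (C2) holds with $N+1$ in place of $N$. It remains to check the
inclusions.

(1) Let $\gamma$ be a box added to $F^p$ and let $j$ be its content, so that
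$d_j(p)\in I$. If $\gamma$ is not already in $F^{p+1}$, then it is addable for $F^{p+1}$,
because $F^p\subseteq F^{p+1}$. By \eqref{star}, $d_j(p+1)$ is not of nature $R$. So it
belongs to $I$, and $\gamma$ is also added to $F^{p+1}$.

(2) Let $\gamma$ be a box removed from $F^p$ and let $j$ be its content, so that
$d_j(p)\in I$. If $\gamma$ is in $F^{p-1}$, then it is removable for $F^{p-1}$, because
$F^{p-1}\subseteq F^p$. By \eqref{star}, $d_j(p-1)$ is not of nature $A$. So it belongs to
$I$, and $\gamma$ is also removed from $F^{p-1}$.
\end{proof}

\begin{Rem}
Here is the link with defining chains, which we shall not use. A permutation $w$ of $\Z$
with finite support gives a flag through $\beta_t(F_t)=w(\Z_{<t})$. Inclusion of flags is
then the Bruhat order, and $F+\{j\}$ and $F-\{j\}$ correspond to the larger and the
smaller of $w$ and $(j-1\ \,j)w$. For this order and the Demazure product on permutations
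of infinite support, see Pflueger \cite{P}.
\end{Rem}

\section{Proof of the main result}

We check the two remaining points of the strategy, each by means of Lemma \ref{move}.

\subsection{Invariance under admissible removals}

\begin{Prop}\label{inv}
Let $\ulambda'$ be obtained from $\ulambda$ by an admissible removal. Then $\ulambda$ has
a chain if and only if $\ulambda'$ has a chain.
\end{Prop}

\begin{proof}
Write $w_\fj(\ulambda)=uR^rv$ as in Definition \ref{adm}. By \S\ref{beta}, we have
$w_\fj(\ulambda')=uA^rv$, on the same diagonals. Let $\delta$ and $\delta'$ be the first
and the last diagonal of the middle factor.

If $\ulambda$ has a chain, apply Lemma \ref{move}(2) to the set of $\fj$-diagonals which
are $\leq\delta'$ and greater than every letter of $u$. Its hypothesis holds since $u$ is
empty or ends with $A$. We get a chain for $\ulambda'$.

If $\ulambda'$ has a chain, apply Lemma \ref{move}(1) to the set of $\fj$-diagonals which
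are $\geq\delta$ and smaller than every letter of $v$. Its hypothesis holds since $v$ is
empty or begins with $R$. We get a chain for $\ulambda$.
\end{proof}

\subsection{Existence of a staggered sequence}

\begin{Prop}\label{exist}
If $\ulambda\neq\uemptyset$ has a chain, then $w_\fj(\ulambda)$ ends with $R$ for some
$\fj\in\Z/e\Z$.
\end{Prop}

\begin{proof}
Define the \emph{support} of a chain $(F^p)$ to be the set of triples $(a,b,t+e\Z)$ such
that $[a,b,t]$ belongs to some $F^p$. It is finite by (C2). Choose a chain for $\ulambda$
whose support has minimal cardinality. This support is not empty, by (C1). Choose
$(a,b,\ft)$ in it with $a+b$ maximal, and put $\fj=b-a+\ft$. Let $I$ be the set of
$\fj$-diagonals greater than every $\fj$-diagonal of nature $A$. Lemma \ref{move}(2)
applies to $I$ and gives a new chain $(F^p-J_p)$.

We claim that $(a,b,\ft)$ is not in its support. Let $\gamma=[a,b,t]\in F^p$ with
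$t\in\ft$, and let $j\in\fj$ be the content of $\gamma$. For every $q\geq p$, the box
$\gamma$ belongs to $F^q$, and it is removable for $F^q$ because $a+b$ is maximal. By
\eqref{star}, no diagonal $d_j(q)$ with $q\geq p$ has nature $A$. Hence $d_j(p)\in I$, and
$\gamma$ is removed from $F^p$. This proves the claim.

The new chain thus has a strictly smaller support, so it is not a chain for $\ulambda$.
Therefore some removable node of $\ulambda$ lies on $I$, which means that
$w_\fj(\ulambda)$ ends with $R$.
\end{proof}

\subsection{Conclusion}

Theorem \ref{main} is contained in the following statement.

\begin{Th}\label{three}
For an $l$-partition $\ulambda$, the following are equivalent:
\begin{enumerate}
\item $\ulambda$ is an Uglov $l$-partition;
\item $\ulambda$ is staggered;
\item $\ulambda$ has a chain.
\end{enumerate}
\end{Th}

\begin{proof}
We use induction on the rank. The empty $l$-partition has all three properties (see
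Example \ref{exchain}), so let $\ulambda\neq\uemptyset$.

Assume (1) or (2). By Lemma \ref{good} or Lemma \ref{stag}, an admissible removal leads
from $\ulambda$ to an $l$-partition $\ulambda'$ with the same property. By induction
$\ulambda'$ has a chain, and by Proposition \ref{inv} so does $\ulambda$.

Assume (3). By Proposition \ref{exist} and the same two lemmas, $\ulambda$ has a good node
and a staggered sequence. Delete either the good node or the removable nodes of the
sequence. In both cases the result has a chain by Proposition \ref{inv}, so it is Uglov
and staggered by induction. The first deletion proves (1) and the second proves (2).
\end{proof}

\section{Two consequences}

For the applications of Theorem \ref{main} to the Dipper--James--Murphy conjecture and to
canonical bases, we refer to \cite[\S 10]{J}. We end with two facts which can be read off
from chains.

\subsection{Independence of the choices}

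\begin{Cor}
Let $\ulambda'$ be obtained from $\ulambda$ by any admissible removal. Then $\ulambda$ is
Uglov if and only if $\ulambda'$ is Uglov.
\end{Cor}

\begin{proof}
Combine Proposition \ref{inv} and Theorem \ref{three}.
\end{proof}

In particular, to test whether $\ulambda$ is Uglov, one may use any staggered sequence at
each step and stop when there is none. Whatever the choices, the process ends at
$\uemptyset$ exactly when $\ulambda$ is Uglov.

\subsection{Deleting components}

\begin{Cor}
Let $\ulambda$ be an Uglov $l$-partition for $(e,{\bf s})$ and let
$1\leq c_1<\cdots<c_m\leq l$. Then $(\lambda^{c_1},\ldots,\lambda^{c_m})$ is an Uglov
$m$-partition for $e$ and $(s_{c_1},\ldots,s_{c_m})$.
\end{Cor}

\begin{proof}
Let $(F^p)$ be a chain for $\ulambda$. The flags $G^{km-i}=F^{kl-c_i}$, for $k\in\Z$ and
$1\leq i\leq m$, form a subsequence of it, and this subsequence is a chain for
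$(\lambda^{c_1},\ldots,\lambda^{c_m})$.
\end{proof}

\end{document}
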